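\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\def\om{\omega}
\def\Om{\Omega}
\def\we{\wedge}
\def\ep{\epsilon}
\def\p{\partial}
\def\C{\mathbb C}
\def\SH{\mathcal{SH}_m}

\begin{document}

\title{The $L^\infty$ estimate for complex Hessian equations\\ by counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinew and Ko\l odziej on boundedness, stability and existence of continuous solutions of the complex $m$-Hessian equation with density in $L^q$, $q>n/m$, in domains and on compact K\"ahler manifolds. The estimate comes from counting the polynomials of a given degree in a weighted $L^2$ space. For $C^2$ solutions the argument uses no auxiliary equation and no pluripotential theory. It extends to weak solutions through the comparison principle and classical solvability in a ball. One exponent in the original stability statement is corrected.
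\end{abstract}

\section*{Introduction}

\textit{The equations.} Fix $1\le m\le n$. Write $d^c=i(\bar\p-\p)$ and $\beta=dd^c|z|^2$. Given a K\"ahler form $\om$ near the closure of a bounded open set $\Om\subset\C^n$, we consider the equation
\begin{equation*}
H(u):=(dd^cu)^m\we\om^{n-m}=f\om^n .
\end{equation*}
On a compact connected K\"ahler manifold $(X,\om)$ its counterpart is
\begin{equation*}
H_X(u):=(\om+dd^cu)^m\we\om^{n-m}=f\om^n,\qquad \int_Xf\om^n=\int_X\om^n .
\end{equation*}
The main theorem of \cite{DK} concerns $0\le f\in L^q$ with $q>n/m$. It says that admissible solutions are uniformly bounded, stable and equicontinuous, and that continuous solutions exist wherever the equation is solvable for smooth data. In the numbering of the arXiv version, these are Theorems 2.5, 2.8, 2.10, 3.1, 3.3 and their corollaries.

\bigskip
\textit{Background.} The case $m=n$ is due to Ko\l odziej \cite{K}. In \cite{DK} that case is used to compare volume with the $m$-Hessian capacity, and the result follows by an iteration on capacities of sublevel sets. Guedj and Lu \cite{GL1} shortened the reduction to $m=n$, still taking the Monge-Amp\`ere estimate as input.

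Several proofs of the estimate now avoid capacities. Guo, Phong and Tong \cite{GPT} use the maximum principle and De Giorgi iteration. Guedj and Lu \cite{GL2} reduce the problem to Yau's Moser iteration. The shortest proof we know, for $m=n$ on compact manifolds, is the recent heat flow argument of Guo, Song and Sturm \cite{GSS}. Even for smooth solutions, all three invoke Yau's theorem to solve an auxiliary Monge-Amp\`ere equation, and all three use the uniform exponential integrability of quasi-plurisubharmonic functions. The older argument of Cheng and Yau through the real Alexandrov-Bakelman-Pucci inequality (see \cite{Bl3}) needs neither input, but it only reaches $q\ge 2n/m$.

\bigskip
\textit{The new proof.} We reach the full range $q>n/m$ without these two inputs. Let $w$ be any $C^2$ function with nonnegative boundary values, and give the polynomials of degree at most $d$ the norm of $L^2(e^{-kw})$. For a suitable $k$ proportional to $d$, every polynomial has half of its mass in a sublevel set of $w$. The mean value inequality shows that this set can hold only about $k^n\int\det(w_{j\bar l})$ orthonormal functions. Since there are at least $d^n/n!$ orthonormal polynomials, we get a lower bound for the integral (Proposition \ref{level}). Summing over dyadic levels gives a maximum principle (Theorem \ref{abp}). This is the whole of Section 2, which is self-contained.

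For $C^2$ solutions the Hessian estimate follows in three lines, for all $m$ at once, and this already yields the existence theorems. To estimate solutions that are merely continuous we add a barrier, built from smooth solutions of the Dirichlet problem in a ball. No estimate from \cite{DK} or \cite{K} is used anywhere.

The statements are those of \cite{DK}, apart from two necessary corrections to its Theorems 2.5 and 3.1. The exponent printed there is too large in general, and we prove the optimal range up to its endpoint (Remark \ref{sharp}). On $X$ a linear term must also be added (Theorem \ref{stabK}). We recover the volume-capacity inequality as well. The applications in \cite{DK} to integrability and interior regularity are not discussed.

Most of the ingredients have a history. Lemma \ref{remez} is an inequality of Remez type, cf.\ \cite{BG}. Lemma \ref{morse} is a crude form of the local holomorphic Morse inequality of Berman \cite{Be} and Berndtsson \cite{Bn1}, which goes back to Demailly \cite{De}. Inequalities like Theorem \ref{abp} were obtained by Liu \cite{Liu} using auxiliary Monge-Amp\`ere equations. Closest in spirit are Berndtsson's comparison principle for Bergman kernels \cite{Bn2} and Appendix A of Ghomi and Stavroulakis \cite{GS}, where a real ABP estimate on symmetric spaces is proved by counting holomorphic extensions of eigenfunctions. Plurisubharmonic barriers for Hessian equations appear in \cite{DK,GL1}. The localization and the uniqueness argument in Section 4 are B\l ocki's \cite{Bl3,Bl1}. What appears to be new is the combination of the two lemmas in Proposition \ref{level}.

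\section{Preliminaries}

We write $B$ for the unit ball of $\C^n$ and $|E|$ for Lebesgue measure. Norms $\|\cdot\|_q$ refer to Lebesgue measure in $\C^n$ and to $\om^n$ on $X$. In the local setting we fix $R$ and $\Lambda\ge1$ such that
$$
\operatorname{diam}\Om\le R,\qquad \Lambda^{-1}\beta\le\om\le\Lambda\beta\quad\text{on }\overline\Om .
$$

\bigskip
\textit{Linear algebra.} If $w$ is a real $C^2$ function and $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $(w_{j\bar l})$, put
$$
D(w)=\prod_{j=1}^n\lambda_j^+,\qquad \lambda^+=\max(\lambda,0).
$$
Thus $D(w)=\det(w_{j\bar l})$ where $dd^cw\ge0$, and $D(w)=0$ elsewhere. Applying the arithmetic-geometric mean inequality to the eigenvalues relative to $\om$, we get
\begin{equation}\label{amgm}
H(w)\ge\Lambda^{-m}D(w)^{m/n}\om^n\qquad\text{where }dd^cw\ge0 .
\end{equation}

The real $(1,1)$-forms $\eta$ with $\eta^k\we\om^{n-k}\ge0$ for $k=1,\dots,m$ form a convex cone containing the semipositive forms. Any $m$ elements of this cone satisfy $\eta_1\we\dots\we\eta_m\we\om^{n-m}\ge0$ (G\aa rding \cite{Ga}). A $C^2$ function $u$ is $m$-$\om$-subharmonic if $dd^cu$ lies in the cone. For two such functions, expanding the product gives
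\begin{equation}\label{super}
H(u+v)\ge H(u)+H(v).
\end{equation}

\bigskip
\textit{Weak solutions.} Let $\SH(\om,\overline\Om)$ consist of the continuous functions on $\overline\Om$ which are, near each point of $\Om$, uniform limits of $C^2$ $m$-$\om$-subharmonic functions. By Dini's theorem this is the class used in \cite{DK}. It is closed under sums and maxima. On this class $H$ and its mixed versions are positive measures, weakly continuous under locally uniform convergence (see \cite{Bl2,Lu}). In particular \eqref{super} remains true. We recall the comparison principle with its classical proof \cite{BT}.

\begin{prop}\label{comp}
If $u,v\in\SH(\om,\overline\Om)$, $H(v)\ge H(u)$ and $v\le u$ on $\p\Om$, then $v\le u$ in $\Om$.
\end{prop}

\begin{proof}
Otherwise choose $\ep,c>0$ so that $v'=v+\ep|z|^2-c$ is less than $u$ near $\p\Om$ and greater than $u$ somewhere. After changing $c$ slightly, $H(u)$ does not charge $\{v'=u\}$. Let $\phi=\max(u,v')$. The measure $H(\phi)-H(u)$ is $dd^c$ of a compactly supported current, so its total mass is zero. But it is nonnegative on $\{v'\le u\}$, and at least $\ep^mH(|z|^2)$ on the nonempty open set $\{v'>u\}$.
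\end{proof}

We use two existence theorems for smooth data, both of which are also assumed in \cite{DK}. They involve no $L^q$ bounds.

\begin{theorem}[Li \cite{Li}; for $m=n$, \cite{CKNS}]\label{li}
Let $\Om$ be smoothly bounded and $(m-1)$-pseudoconvex, meaning that the first $m-1$ elementary symmetric functions of the Levi form of $\p\Om$ are positive. Let $\om=\beta$. For $0<f\in C^\infty(\overline\Om)$ and $\varphi\in C^\infty(\p\Om)$ there is $u\in\SH(\beta,\overline\Om)\cap C^2(\Om)$ with $H(u)=f\beta^n$ and $u|_{\p\Om}=\varphi$.
\end{theorem}

\bigskip
\textit{The compact setting.} A continuous function $u$ on $X$ belongs to $\SH(X,\om)$ if $u+\psi$ is locally in the above class whenever $dd^c\psi=\om$. Richberg's patching by regularized maxima shows that such a function is a uniform limit on $X$ of $C^2$ members of the class.

Since $\Delta_\om u\ge-n$, Green's formula gives
\begin{equation}\label{green}
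\|u-\max u\|_1\le C(X,\om).
\end{equation}
Also, a uniformly bounded family in $\SH(X,\om)$ or in $\SH(\om,\overline\Om)$ is locally bounded in $W^{1,2}$ by Caccioppoli's inequality. It is therefore relatively compact in $L^1$.

\begin{theorem}[Hou \cite{Hou}]\label{hou}
If $(X,\om)$ has nonnegative holomorphic bisectional curvature and $f$ is smooth and positive with $\int_Xf\om^n=\int_X\om^n$, then $H_X(u)=f\om^n$ has a smooth solution in $\SH(X,\om)$.
\end{theorem}

\section{An $L^\infty$ estimate for $C^2$ functions}

In this section $w\in C^2(\Om)\cap C(\overline\Om)$ is any real function with $w\ge0$ on $\p\Om$, and $U_s=\{w<-s\}$. Until Theorem \ref{abp} we assume $\operatorname{diam}\Om\le1$. Polynomials are holomorphic, and integrals are taken with respect to Lebesgue measure.

\begin{lemma}\label{remez}
Let $E\subset\Om$ be measurable with $\theta:=|E|/(2|B|)>0$. Every polynomial $P$ of degree at most $d$, where $d\ge1$, satisfies
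$$
\int_\Om|P|^2\le\theta^{-4d-1}\int_E|P|^2 .
$$
\end{lemma}

\begin{proof}
Fix $x\in\Om$ with $P(x)\ne0$. For each $\xi\in\C^n$ we can factor $P(x+\tau\xi)=P(x)\prod_{j=1}^d(1-c_j\tau)$, where some $c_j$ may vanish. Since $|1-ce^{i\phi}|\ge|\sin(\phi+\arg c)|$, the arithmetic-geometric mean inequality gives
$$
\Big|\frac{P(x)}{P(x+e^{i\phi}\xi)}\Big|^{1/(2d)}\le\frac1d\sum_{j=1}^d|\sin(\phi+\arg c_j)|^{-1/2}.
$$
The mean of the right side over $\phi$ is at most $2$, because $\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$. Now integrate over $\xi\in B$. As $B$ is invariant under $\xi\mapsto e^{i\phi}\xi$ and $E\subset x+\overline B$, we obtain
$$
\frac1{|E|}\int_E|P(x)/P|^{1/(2d)}\le\frac{2|B|}{|E|}=\frac1\theta .
$$
Jensen's inequality for the convex function $y\mapsto y^{-4d}$ turns this into
$$
|P(x)|^2\le\frac{\theta^{-4d}}{|E|}\int_E|P|^2 .
$$
Integrate over $x\in\Om$ and use $|\Om|/|E|\le1/\theta$.
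\end{proof}

\begin{lemma}\label{morse}
Let $K\subset\Om$ be compact, let $\ep>0$, and put $D_\ep=\prod_j(\lambda_j^++\ep)$. For all sufficiently large real $k$, all $z\in K$ and all $h$ holomorphic in $\Om$,
$$
|h(z)|^2e^{-kw(z)}\le\frac{e}{|B|}\,k^nD_\ep(z)\int_\Om|h|^2e^{-kw}.
$$
\end{lemma}

\begin{proof}
Let $L_z$ be the Hermitian form obtained from the complex Hessian of $w$ at $z$ by replacing each eigenvalue $\lambda_j$ with $\lambda_j^++\ep$. By Taylor's formula there is $\delta\in(0,\operatorname{dist}(K,\p\Om))$ such that
$$
w(z+\xi)\le w(z)+2\operatorname{Re}Q_z(\xi)+L_z(\xi),\qquad z\in K,\ |\xi|<\delta,
$$
where $Q_z$ is a polynomial with $Q_z(0)=0$. If $k>1/(\ep\delta^2)$, the ellipsoid $G=\{\xi:kL_z(\xi)<1\}$ lies in $\{|\xi|<\delta\}$. Its volume is $|B|/(k^nD_\ep(z))$. The mean value inequality for the holomorphic function $h(z+\xi)e^{-kQ_z(\xi)}$ on $G$ gives
$$
|h(z)|^2\le\frac1{|G|}\int_G|h(z+\xi)|^2e^{-2k\operatorname{Re}Q_z(\xi)}
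\le\frac{e^{1+kw(z)}}{|G|}\int_\Om|h|^2e^{-kw}.\qedhere
$$
\end{proof}

\begin{prop}\label{level}
If $0<s<t$ and $U_t\ne\emptyset$, then
$$
t-s\le C(n)\,\log\frac{2|B|}{|U_t|}\ \Big(\int_{U_s}D(w)\Big)^{1/n}.
$$
\end{prop}

\begin{proof}
Put $\theta=|U_t|/(2|B|)\le1/2$. For an integer $d\ge1$ define $k$ by
$$
k(t-s)=(4d+1)\log(1/\theta).
$$
By Lemma \ref{remez}, every polynomial $P$ of degree at most $d$ satisfies
$$
\int_{\Om\setminus U_s}|P|^2e^{-kw}\le e^{ks}\int_\Om|P|^2\le e^{kt}\int_{U_t}|P|^2\le\int_{U_s}|P|^2e^{-kw}.
$$
So $U_s$ carries at least half of $\int_\Om|P|^2e^{-kw}$.

Let $P_1,\dots,P_N$ be an orthonormal basis of these polynomials in $L^2(\Om,e^{-kw})$. Here $N=\binom{n+d}{n}\ge d^n/n!$. The set $K=\{w\le-s\}$ is a compact subset of $\Om$. For $z\in K$ take $h=\sum_j\overline{P_j(z)}P_j$, so that $h(z)=\|h\|^2=\sum_j|P_j(z)|^2$. For large $d$, Lemma \ref{morse} then reads
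$$
\sum_j|P_j(z)|^2e^{-kw(z)}\le\frac e{|B|}\,k^nD_\ep(z),\qquad z\in K .
$$
Integrating over $U_s$ we find
$$
\frac{d^n}{2\,n!}\le\frac N2\le\sum_j\int_{U_s}|P_j|^2e^{-kw}\le\frac e{|B|}\,k^n\int_{U_s}D_\ep .
$$
Divide by $k^n$, let $d\to\infty$, and then let $\ep\to0$. Since $d/k\to(t-s)/(4\log(1/\theta))$, the claim follows.
\end{proof}

\begin{theorem}\label{abp}
Let $r>1$ and $\operatorname{diam}\Om\le R$. If $w\in C^2(\Om)\cap C(\overline\Om)$ and $w\ge0$ on $\p\Om$, then
$$
-\inf_\Om w\le C(n,r,R)\,\|D(w)\|_r^{1/n}.
$$
\end{theorem}

\begin{proof}
After a dilation $R=1$. Suppose $M=-\inf w>0$. The intervals
$$
I_j=\{s\in(0,M):\ 2^{-j-1}<|U_s|/|B|\le2^{-j}\},\qquad j\ge0,
$$
cover $(0,M)$. Apply Proposition \ref{level} and H\"older's inequality to two points of $I_j$. This shows that the length of $I_j$ is at most
$$
C(n,r)\,(j+2)\,2^{-j(1-1/r)/n}\,\|D(w)\|_r^{1/n}.
$$
Sum over $j$.
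\end{proof}

\section{Stability and weak solutions in domains}

Fix $n/m<q<\infty$. Constants in this section depend only on $n,m,\Lambda,R$ and the exponents involved. The first lemma is needed only for functions which are not $C^2$.

\begin{lemma}\label{barrier}
For $0\le f\in L^q(\Om)$ there is $\rho\in\SH(\om,\overline\Om)$ with
$$
H(\rho)\ge f\om^n,\qquad -C\|f\|_q^{1/m}\le\rho\le0 .
$$
\end{lemma}

\begin{proof}
Assume $\|f\|_q>0$, and extend $f$ by zero to a ball $B'\supset\overline\Om$ of radius $2R$. Put $g_0=0$ and choose $g_j\in C_c^\infty(B')$ with $\|f-g_j\|_q\le2^{-j}\|f\|_q$. For small $\ep_j>0$, the smooth positive functions $f_j=((g_j-g_{j-1})^2+\ep_j^2)^{1/2}$ satisfy
$$
\|f_j\|_q\le2^{2-j}\|f\|_q,\qquad f_1+\dots+f_N\ge g_N .
$$
Theorem \ref{li}, in the Monge-Amp\`ere case, gives plurisubharmonic $C^2$ functions $\rho_j\le0$ in $B'$ with zero boundary values and $D(\rho_j)=(\Lambda^mf_j)^{n/m}$. By Theorem \ref{abp} with $r=qm/n$ we have $|\rho_j|\le C2^{-j/m}\|f\|_q^{1/m}$. Hence $\rho=\sum_j\rho_j$ converges uniformly and obeys the required bound. By \eqref{amgm} and \eqref{super}, $H(\rho_1+\dots+\rho_N)\ge g_N\om^n$ in $\Om$. Let $N\to\infty$.
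\end{proof}

\begin{theorem}\label{main}
Let $0\le f\in L^q(\Om)$, and let $u,v\in\SH(\om,\overline\Om)$ satisfy $H(u)\le H(v)+f\om^n$. Then
$$
\sup_\Om(v-u)\le\sup_{\p\Om}(v-u)+C\|f\|_q^{1/m}.
$$
\end{theorem}

\begin{proof}
Adding a constant to $u$, we may assume $\sup_{\p\Om}(v-u)=0$.

Suppose first that $u,v\in C^2(\Om)$, and let $w=u-v$. Where $dd^cw\ge0$, \eqref{super} gives $H(w)\le H(u)-H(v)$. By \eqref{amgm}, $D(w)\le(\Lambda^mf)^{n/m}$ almost everywhere in $\Om$. Apply Theorem \ref{abp} with $r=qm/n>1$.

In general, take $\rho$ from Lemma \ref{barrier}. Then $H(v+\rho)\ge H(u)$, and $v+\rho\le u$ on $\p\Om$. Proposition \ref{comp} gives $v-u\le-\rho$.
\end{proof}

If $H(u)=f\om^n$ and $H(v)=g\om^n$, the theorem applies with $|f-g|$ in place of $f$. This is \cite[Theorem 2.8]{DK}.

From now on fix $\sigma\ge1$ and
\begin{equation}\label{exps}
0<\alpha<\alpha_0:=\frac1n-\frac1{mq},\qquad \gamma=\frac{\alpha\sigma}{1+\alpha\sigma}.
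\end{equation}
Define $\tilde q$ by $1/\tilde q=1/q+m\alpha$, so that $n/m<\tilde q<q$. Suppose $H(u)=f\om^n$ and let $U\subset\Om$ be open. Theorem \ref{main} on $U$ with exponent $\tilde q$, followed by H\"older's inequality, gives for every $v\in\SH(\om,\overline\Om)$
\begin{equation}\label{local}
\sup_U(v-u)\le\sup_{\p U}(v-u)+C\|f\|_q^{1/m}|U|^\alpha .
\end{equation}
The constant does not depend on $U$.

\begin{theorem}\label{stab}
Let $u,v\in\SH(\om,\overline\Om)$, with $u\ge v$ on $\p\Om$ and $H(u)=f\om^n$, $f\in L^q(\Om)$. Then
$$
\sup_\Om(v-u)\le C\,\|f\|_q^{(1-\gamma)/m}\,\|(v-u)^+\|_\sigma^\gamma .
$$
\end{theorem}

\begin{proof}
Suppose $M=\sup(v-u)>0$, and take $U=\{v-u>M/2\}$ in \eqref{local}. By Chebyshev's inequality
$$
M/2\le C\|f\|_q^{1/m}\big(2\|(v-u)^+\|_\sigma/M\big)^{\alpha\sigma}.
$$
Solve for $M$.
\end{proof}

\begin{remark}\label{sharp}\rm
No exponent greater than $\alpha_0\sigma/(1+\alpha_0\sigma)$ is possible. To see this take $\Om=B$, $\om=\beta$, $u=|z|^b$ with $2n\alpha_0<b<2$, and $v\equiv\ep^b$ with $0<\ep<1$. The density of $H(u)$ is a multiple of $|z|^{m(b-2)}$, which lies in $L^q$. Moreover
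$$
\sup(v-u)=\ep^b,\qquad \|(v-u)^+\|_\sigma=c\,\ep^{b+2n/\sigma}.
$$
Let $\ep\to0$ and then $b\to2n\alpha_0$. Cutting off $u$ and multiplying by a small constant transfers the example to any $X$.

Theorems 2.5 and 3.1 of \cite{DK} take $\sigma=q/(q-1)$ and state the exponent $p/(n+p(m+1))$ for certain $p>1$. For $n=2$, $m=1$, $q=3$ this exceeds $1/4$, while the example allows at most $1/5$. We therefore replace that exponent by \eqref{exps}; compare \cite[Section 2]{Ng}.
\end{remark}

\begin{corollary}\label{bound}
If $u\in\SH(\om,\overline\Om)$ and $H(u)=f\om^n$, then
$$
\inf_{\p\Om}u-C\|f\|_q^{1/m}\le u\le\sup_{\p\Om}u .
$$
Solutions with the same boundary values and with densities bounded in $L^q$ form an equicontinuous family on $\overline\Om$.
\end{corollary}

\begin{proof}
Both inequalities are Theorem \ref{main} with one of the two functions constant. The family is thus uniformly bounded, and so relatively compact in $L^1$. By Theorem \ref{stab} with $\sigma=1$, a sequence in it which is Cauchy in $L^1$ is uniformly Cauchy. Hence the family is relatively compact in $C(\overline\Om)$.
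\end{proof}

\begin{theorem}\label{exist}
Let $\Om$ be as in Theorem \ref{li}, $0\le f\in L^q(\Om)$ and $\varphi\in C(\p\Om)$. There is a unique $u\in\SH(\beta,\overline\Om)$ with $(dd^cu)^m\we\beta^{n-m}=f\beta^n$ and $u|_{\p\Om}=\varphi$.
\end{theorem}

\begin{proof}
Take smooth data $f_j>0$ and $\varphi_j$ with $f_j\to f$ in $L^q$ and $\varphi_j\to\varphi$ uniformly. By the $C^2$ case of Theorem \ref{main}, the solutions given by Theorem \ref{li} satisfy
$$
\|u_j-u_l\|_\infty\le\|\varphi_j-\varphi_l\|_\infty+C\|f_j-f_l\|_q^{1/m}.
$$
Their uniform limit is a solution. Uniqueness is Proposition \ref{comp}.
\end{proof}

\begin{remark}\rm
For compact $K\subset\Om$, let $cap_m(K,\Om)$ be the supremum of $\int_KH(u)$ over $u\in\SH(\om,\overline\Om)$ with $0\le u\le1$. If $|K|>0$, apply Lemma \ref{barrier} to the characteristic function of $K$ and test with $u=1+\rho/\|\rho\|_\infty$. This gives $cap_m(K,\Om)\ge c|K|^{1-1/q}$ for every $q>n/m$, which is the volume-capacity inequality \cite[Proposition 2.1]{DK}.
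\end{remark}

\section{Stability and weak solutions on compact K\"ahler manifolds}

We keep $q>n/m$ and the exponents \eqref{exps}. Constants now depend on $(X,\om)$, on $m$, on the exponents, and on an upper bound for $\|f\|_q$. No curvature assumption is needed for the estimates.

\begin{theorem}\label{stabK}
Let $u\in\SH(X,\om)$ satisfy $H_X(u)=f\om^n$ with $f\in L^q$. Then $\max u-\min u\le C$. Moreover, for every $v\in\SH(X,\om)$,
$$
\max_X(v-u)\le C\max(N^\gamma,N),\qquad N=\|(v-u)^+\|_\sigma .
$$
\end{theorem}

The linear term matters only for $N>1$. It cannot be dropped, since $v-u$ may be a large constant.

\begin{proof}
By compactness there is $\Lambda\ge1$ such that every point of $X$ is the center of a coordinate ball $B$ with $\Lambda^{-1}\beta\le\om\le\Lambda\beta$ and $\om=dd^c\psi$ near $\overline B$. For $0<\ep\le1$ let $W=(1-\ep)v-u$, and take such a ball centered at a maximum point of $W$. The functions
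$$
\tilde u=u+\psi,\qquad \tilde v=(1-\ep)(v+\psi)+\ep\,(\psi-|z|^2/\Lambda)
$$
belong to $\SH(\om,\overline B)$, and $\tilde v-\tilde u=W-\ep|z|^2/\Lambda$. This difference equals $\max W$ at the center and is at most $\max W-\ep/\Lambda$ on $\p B$. Apply \eqref{local} to the set
$$
U=\{z\in B:\ \tilde v-\tilde u>\max W-\ep/\Lambda\}.
$$
We get $\ep/\Lambda\le C|U|^\alpha$, and therefore
\begin{equation}\label{thick}
\ep\le C\operatorname{Vol}\big(\{W>\max W-\ep\}\big)^\alpha .
\end{equation}

Subtract the same constant from $u$ and $v$ so that $\max u=0$. For $\ep=1$, \eqref{thick} bounds the volume of $\{u<\min u+1\}$ from below. Together with \eqref{green} this gives $u\ge-C_0$, the first claim.

Now suppose $M=\max(v-u)>0$, and choose $\ep=\min(1,M)/(4C_0+4)$. From $W=(1-\ep)(v-u)-\ep u$ we have
$$
\max W\ge(1-\ep)M,\qquad W\le(1-\ep)(v-u)+\ep C_0 .
$$
So on the set in \eqref{thick},
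$$
v-u>M-\frac{\ep(C_0+1)}{1-\ep}>\frac M2 .
$$
Chebyshev's inequality now yields $\min(1,M)\le C(N/M)^{\alpha\sigma}$. This gives $M\le CN^\gamma$ if $M\le1$, and $M\le CN$ otherwise.
\end{proof}

\begin{corollary}\label{eqK}
Solutions with $\max u=0$ and densities bounded in $L^q$ form a relatively compact, hence equicontinuous, family in $C(X)$.
\end{corollary}

\begin{proof}
The family is uniformly bounded, so it is relatively compact in $L^1$. Apply Theorem \ref{stabK} with $\sigma=1$.
\end{proof}

\begin{theorem}\label{existK}
Let $(X,\om)$ have nonnegative holomorphic bisectional curvature, and let $0\le f\in L^q$ with $\int_Xf\om^n=\int_X\om^n$. There is a unique $u\in\SH(X,\om)$ with $H_X(u)=f\om^n$ and $\max u=0$.
\end{theorem}

\begin{proof}
Approximate $f$ in $L^q$ by smooth positive densities of the same mass, and solve by Theorem \ref{hou} with maximum zero. By Corollary \ref{eqK} a subsequence converges uniformly, and its limit is a solution.

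For uniqueness we follow \cite{Bl1}. Let $u,v$ be solutions, and write $w=u-v$, $\om_u=\om+dd^cu$ and $\om_v=\om+dd^cv$. For $0\le k\le m-1$ let $\mathcal T_k$ be the collection of products $\om_u^i\we\om_v^{k-i}\we\om^{n-1-k}$ with $0\le i\le k$. For such a product $T$, define
$$
E_T(g,h)=-\int_Xg\,dd^ch\we T,\qquad g,h\in\operatorname{span}(u,v).
$$
This bilinear form is symmetric and nonnegative. For $C^2$ functions this follows from Stokes' theorem and G\aa rding's inequality, and in general it follows by uniform approximation.

Since
$$
\sum_{T\in\mathcal T_{m-1}}E_T(w,w)=\int_Xw\,\big(H_X(v)-H_X(u)\big)=0,
$$
we have $E_T(w,w)=0$ for all $T\in\mathcal T_{m-1}$. Suppose the same holds on $\mathcal T_k$ for some $k\ge1$. Then $E_T(w,u)=0$ on $\mathcal T_k$ by the Cauchy-Schwarz inequality. Each element of $\mathcal T_{k-1}$ has the form $S\we\om$ with $S\we\om_u$ and $S\we\om_v$ in $\mathcal T_k$. Using $\om=\om_u-dd^cu$ and $dd^cw=\om_u-\om_v$, we find
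$$
E_{S\we\om}(w,w)=E_{S\we\om_u}(w,w)-E_{S\we\om_u}(w,u)+E_{S\we\om_v}(w,u)=0 .
$$
Descending to $k=0$ shows that the Dirichlet integral of $w$ vanishes. So $w$ is constant, and the normalization gives $w=0$.
\end{proof}

\begin{remark}\rm
Curvature enters only through Theorem \ref{hou}. That theorem is now known on every compact K\"ahler manifold \cite{DK2}, so the proof above applies there unchanged.
\end{remark}

\end{document}
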